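# Level modules without rational multiples, and the smallest Gorenstein Hilbert function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Söderberg described the $h$-vectors of level modules, up to a rational multiple, by linear inequalities in three consecutive entries. In characteristic zero we replace each inequality by the exact integral bound. Over any infinite field we determine which multiples of a given vector are level, beyond an explicit constant; a new divisibility obstruction appears. Both results come from a two-sided form of Green's hyperplane restriction theorem. As an application we show that, in characteristic zero, the Gorenstein $h$-vectors of given codimension and socle degree have a coordinatewise minimum, and we compute it. This classifies the Gorenstein $h$-vectors of socle degrees 4 and 5.

## 1. Introduction

Let $K$ be an infinite field and $R=K[x_1,\dots,x_p]$ with $p\ge2$. Put $n=p-1$ and $S=K[x_1,\dots,x_n]$. Write $r_j=\dim R_j$ and $s_j=\dim S_j=r_j-r_{j-1}$.

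Fix $c\ge1$. A *level module* is a graded $R$-module $M=M_0\oplus\dots\oplus M_c$ of finite length that is generated by $M_0$ and has socle $M_c$. We allow $M=0$. Its $h$-vector $h_j=\dim M_j$ is called *level*, and we set $h_{-1}=h_{c+1}=0$. Direct sums of level modules are level. So is the dual $M^\vee$, graded by $(M^\vee)_j=(M_{c-j})^*$. For $0\le i\le c$ put

$$
D_i(h)=\begin{vmatrix}h_{i-1}&h_i&h_{i+1}\\ r_{i-1}&r_i&r_{i+1}\\ r_{c-i+1}&r_{c-i}&r_{c-i-1}\end{vmatrix}.
$$

### 1.1. Previous results

**Söderberg's theorem** [S1, Theorem 4.7]. *A vector $h\in\mathbb Z^{c+1}$ has a positive multiple that is level if and only if $D_i(h)\ge0$ for all $i$.*

Söderberg's proof of necessity assumed the Boij–Söderberg conjecture, which Eisenbud and Schreyer later proved [ES]. For $p=2$ no multiple is needed [S2]. For $p\ge3$ there are further integral necessary conditions: the Macaulay–Hulett bound [Ma, Hu], Green's theorem [Gr, Gc], and cancellability [S3]. To my knowledge, neither the optimal three-term bound nor the set of level multiples of a vector was known.

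A level module with $h_0=h_c=1$ is a Gorenstein algebra, of codimension $h_1$. The problem of finding the least possible $h_j$, given $h_1$ and $c$, goes back to Stanley and his example $(1,13,12,13,1)$ [St]. The following is known.

- Migliore, Nagel and Zanello found the asymptotic answer as $h_1\to\infty$ [MNZ].
- Migliore and Zanello classified the Gorenstein $h$-vectors with $c=4$, $h_1\le17$ and with $c=5$, $h_1\le25$ [MZ]. Further cases are in [AMS, CGIZ, BGIZ].
- Bezerra, Gondim, Ilardi and Zappalà [BGIZ] leave $h_1=21,22,23$ open for $c=4$, and note that it is unknown whether a coordinatewise minimum exists in general. They conjecture that the $h$-vectors of full Perazzo algebras are minimal elements. A proof of that conjecture is announced in [Ca]; we do not use it.

### 1.2. New results

For $d\ge1$ and $a\ge0$ write $a=ms_d+a'$ with $0\le a'<s_d$. Let $a'=\sum_j\binom{k_j}{j}$ be the $d$-th Macaulay expansion, so that $k_d>k_{d-1}>\dots>k_{j_0}\ge j_0\ge1$. Define

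$$
\partial_d(a)=ms_{d-1}+\sum_j\binom{k_j-1}{j-1},\qquad a^{\langle d\rangle}=\max\{b:\partial_{d+1}(b)\le a\}.
$$

Let $\partial_d^{\,j}=\partial_{d-j+1}\circ\dots\circ\partial_d$, with $\partial_d^{\,0}$ the identity, and put

$$
\Gamma_d(a)=\sum_{j=1}^d\partial_d^{\,j}(a).
$$

**Theorem 1 (two-sided restriction theorem).** *Let $\operatorname{char}K=0$, let $0\le i<c$, and let $\rho,q,\kappa\ge0$ be integers. There is a level module $M$ on which a general linear form $M_i\to M_{i+1}$ has rank $\rho$, cokernel of dimension $q$ and kernel of dimension $\kappa$ if and only if*

$$
\rho\ \ge\ \Gamma_{i+1}(q)+\Gamma_{c-i}(\kappa).
$$

Either summand alone is essentially Green's bound for $M$ or for $M^\vee$. The new point is that the two bounds add.

**Theorem 2 (the sharp form of Söderberg's inequality).** *Let $\operatorname{char}K=0$, let $0<i<c$, and let $u,v\ge0$ be integers. There is a level vector with $(h_{i-1},h_i)=(u,v)$ if and only if some integer $\rho\le\min(u,v)$ satisfies*

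$$
\rho\ge\Gamma_i(v-\rho)+\Gamma_{c-i+1}(u-\rho).\tag{1}
$$

*If $\rho$ is the least such integer, the maximum of $h_{i+1}$ over these level vectors is exactly*

$$
B_i(u,v)=v+(v-\rho)^{\langle i\rangle}-\partial_{c-i+1}(u-\rho).
$$

For example, take $p=12$, $c=4$ and $(h_1,h_2)=(12,11)$. Söderberg's inequality gives $h_3\le41$ and Macaulay's gives $h_3\le21$. Here $\rho=9$, and the true maximum is $10$. For $c=2$, Theorem 2 leads to a complete classification (Corollary 4.3).

Next, for $h\in\mathbb Z^{c+1}$ and $-1\le i\le c$, define rational numbers $a_i,b_i$ by

$$
h_j=a_ir_j+b_ir_{c-j}\qquad\text{for } j=i,\ i+1.\tag{2}
$$

This is possible because $\delta_i:=r_{i+1}r_{c-i}-r_ir_{c-i-1}>0$. Let $\iota(h)$ be the least common denominator of the numbers $a_i,b_i$, taken over those $i\in\{0,\dots,c\}$ with $D_i(h)=0$. If there is no such $i$, put $\iota(h)=1$.

**Theorem 3 (removing the multiple).** *Let $K$ be any infinite field, let $p\ge3$, and put $C=3(c+1)p^2r_c^3$. Let $h\in\mathbb Z^{c+1}$.*

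*(a) If $h$ is level, then $D_i(h)\ge0$ for all $i$, and $\iota(h)=1$.*

*(b) If $\iota(h)=1$ and each $D_i(h)$ is either $0$ or at least $C$, then $h$ is level.*

*(c) Suppose $D_i(h)\ge0$ for all $i$, and let $m$ be a positive integer. If $mh$ is level, then $\iota(h)$ divides $m$. The converse holds whenever $m\ge C$.*

For example, let $p=3$ and $h=(3,3,4)$. Then $D_1(h)=0$ and $(a_1,b_1)=(3/5,2/5)$. Also $5h=3(1,3,6)+2(6,3,1)$ is level. So $mh$ is level exactly when $5\mid m$.

The proof of Theorem 3 uses no Boij–Söderberg theory. It thus also gives the direct proof of Söderberg's inequalities suggested in the introduction of [S1].

For the last theorem take $n$ large, so that $\partial_d$ is Macaulay's classical operator, without the term $ms_{d-1}$. For $k\ge0$ put

$$
\lambda_d(k)=\partial_{c-1}^{\,c-1-d}(k),\qquad \Lambda_j(k)=\sum_{d=0}^j\lambda_d(k),\qquad T_j(k)=\Lambda_j(k)+\Lambda_{c-j}(k).
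$$

Here $0\le d\le c-1$, and $T_j$ is defined for $1\le j\le c-1$. The function $T_1$ is strictly increasing and $T_1(0)=0$.

**Theorem 4 (the smallest Gorenstein $h$-vector).** *Let $\operatorname{char}K=0$, $c\ge4$ and $r\ge1$. Choose $k$ with $T_1(k)\le r<T_1(k+1)$, and put*

$$
\mu_j=\min\{\,T_j(k)+r-T_1(k),\ T_j(k+1)\,\}\qquad(1\le j\le c-1).
$$

*Then $(1,\mu_1,\dots,\mu_{c-1},1)$ is a Gorenstein $h$-vector with $\mu_1=r$. Every Gorenstein $h$-vector of socle degree $c$ with $h_1=r$ satisfies $h_j\ge\mu_j$ for $1\le j\le c-1$.*

These theorems do not classify all level vectors: Theorem 3(b) says nothing when some $D_i(h)$ lies strictly between $0$ and $C$. Also, Theorem 1 fails in characteristic 2. On $K[x,y,z]/(x^2,y^2,z^2)$, with $i=1$, one then has $(\rho,q,\kappa)=(2,1,1)$, whereas $2\Gamma_2(1)=4$.

## 2. Modules generated in degree zero

We use two standard facts about lexicographic segments [Ma, Hu].

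**(M1)** A finite sequence $(q_0,q_1,\dots)$ of nonnegative integers is the Hilbert function of an $S$-module generated in degree $0$ if and only if $\partial_d(q_d)\le q_{d-1}$ for all $d\ge1$.

**(M2)** Order the degree $d$ monomials of $\bigoplus_{\nu\ge1}Se_\nu$ first by $\nu$ and then in increasing lexicographic order. Then $\partial_d(a)$ counts the multiples of $x_n$ among the first $a$ of them.

By (M2), increasing $a$ by $1$ increases $\partial_d^{\,j}(a)$ by $0$ or $1$. Hence $\Gamma_d(a)$ and $a-\partial_d^{\,j}(a)$ are nondecreasing in $a$, and $a^{\langle d\rangle}$ is strictly increasing.

In this section $Q=F/N$ is a graded quotient of $F=\bigoplus_{\nu=1}^mSe_\nu$, where $\deg e_\nu=0$. We write $q_d=\dim Q_d$. The inequality in the first lemma is known [S1, BS]; we need its equality case.

**Lemma 2.1.** *For $d\ge0$ we have $q_{d+1}/s_{d+1}\le q_d/s_d$. If equality holds, the common value is an integer.*

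*Proof.* Passing to an initial module, we may assume that $N$ is monomial. Let $W_d$ be the set of monomials of $F_d$ outside $N$. Summing all exponents of all elements of $W_{d+1}$ gives

$$
(d+1)q_{d+1}=\sum_{w\in W_d}\ \sum_{a:\ x_aw\in W_{d+1}}(1+\deg_{x_a}w)\le(d+n)q_d.
$$

This is the inequality, since $s_{d+1}/s_d=(d+n)/(d+1)$.

Equality forces $x_aW_d\subseteq W_{d+1}$ for every $a$. Then $W_d$ is closed under replacing one variable factor by another. So for each $\nu$ it contains all or none of the monomials of $S_de_\nu$, and $s_d$ divides $q_d$. ∎

For a linear form $y$ and $d\ge1$ define

$$
\omega_d(Q,y)=\sum_{j=1}^d\dim\,y^jQ_{d-j}.
$$

**Lemma 2.2.** *Let $y\in S_1$ be general.*

*(a) In any characteristic, $\omega_d(Q,y)\ge q_d\,r_{d-1}/s_d$.*

*(b) In characteristic $0$, $\omega_d(Q,y)\ge\Gamma_d(q_d)$.*

*Proof.* By semicontinuity of rank, it suffices in each part to find one such $y$.

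(a) Choose a basis of $Q_d$ consisting of images of monomials. Then $\omega_d(Q,x_a)$ is at least the sum of the exponents of $x_a$ in these monomials. These $n$ sums add up to $dq_d$. So one of them is at least $dq_d/n=q_dr_{d-1}/s_d$.

(b) We use generic initial ideals, as in [HP]. Put

$$
J_\nu=\{f\in S: fe_\nu\in N+Se_1+\dots+Se_{\nu-1}\}.
$$

Then $Q$ has a filtration with quotients $S/J_\nu$. Hence the monomials $we_\nu$ with $w\notin\operatorname{in}(J_\nu)$ form a basis of $Q$. In general coordinates, every $\operatorname{in}(J_\nu)$ is strongly stable [E, Theorems 15.20 and 15.23]. The degree $d$ part $W$ of this basis is therefore closed under replacing a variable factor by $x_n$.

Let $W^{(j)}$ be the set of monomials of degree $d-j$ that divide an element of $W$. Then $x_n^jW^{(j)}\subseteq W$, so $\dim x_n^jQ_{d-j}\ge|W^{(j)}|$. The union of the sets $W^{(j)}$, $0\le j\le d$, is the monomial basis of a quotient of $F$. So $|W^{(j)}|\ge\partial_d^{\,j}(q_d)$ by (M1). Now sum over $j\ge1$. ∎

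## 3. The rank inequality

Let $M$ be a level module. Choose a nonzero $\ell\in R_1$ such that each map $\ell:M_i\to M_{i+1}$ has the largest rank attained by any linear form, and call this rank $\rho_i$. A general $\ell$ has this property. Put

$$
Q=M/\ell M,\qquad Q'=M^\vee/\ell M^\vee,\qquad q_d=\dim Q_d,\qquad\kappa_d=\dim Q'_d.
$$

Both $Q$ and $Q'$ are generated in degree $0$ over $R/(\ell)\cong S$. Restriction of functionals identifies $Q'_{c-i}$ with the dual of $\ker(\ell:M_i\to M_{i+1})$. Hence

$$
h_i=\rho_i+\kappa_{c-i},\qquad h_{i+1}=\rho_i+q_{i+1}\qquad(-1\le i\le c).\tag{3}
$$

The next proposition is the key step. Behind it is a classical fact from Kronecker's theory of pencils: the rank of a pencil is at least the sum of its row and column minimal indices (compare [EH]). We give a direct proof.

**Proposition 3.1.** *For $0\le i<c$ and every $y\in R_1$,*

$$
\rho_i\ge\omega_{i+1}(Q,y)+\omega_{c-i}(Q',y).
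$$

*Proof.* Write $\rho=\rho_i$, $q=q_{i+1}$ and $\kappa=\kappa_{c-i}$.

Choose a basis of $Q_{i+1}$ adapted to the flag $Q_{i+1}\supseteq yQ_i\supseteq y^2Q_{i-1}\supseteq\cdots$. Lift it to elements

$$
u_a=y^{j_a}m_a\in M_{i+1}\quad(1\le a\le q),\qquad\text{where }\sum_aj_a=\omega_{i+1}(Q,y).
$$

Doing the same in $Q'_{c-i}$ gives functionals

$$
\varphi_b=\psi_b\circ y^{l_b}\in M_i^*\quad(1\le b\le\kappa),\qquad\text{where }\sum_bl_b=\omega_{c-i}(Q',y).
$$

Their restrictions form a basis of the dual of $\ker(\ell:M_i\to M_{i+1})$.

Fix bases of $M_i$ and $M_{i+1}$, and let $t$ be an indeterminate. Let $X$ be the $(\rho+q)\times(\rho+\kappa)$ matrix of $y+t\ell:M_i\to M_{i+1}$. Let $U$ have columns $u_a$, and let $\Phi$ have rows $\varphi_b$. Put

$$
\Delta(t)=\det\begin{pmatrix}X&U\\ \Phi&0\end{pmatrix}.
$$

*Step 1: $\Delta$ is nonzero of degree $\rho$.* Each nonzero term of the determinant uses exactly $\rho$ entries of $X$. So $\deg\Delta\le\rho$, and the coefficient of $t^\rho$ is the determinant of the map

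$$
M_i\oplus K^q\to M_{i+1}\oplus K^\kappa,\qquad(m,z)\mapsto(\ell m+Uz,\ \Phi m).
$$

Suppose $(m,z)$ is in the kernel. Then $z=0$, because the $u_a$ are independent modulo $\ell M_i$. Now $\ell m=0$ and $\Phi m=0$, so $m=0$. The coefficient is therefore nonzero.

*Step 2: the determinant is unchanged if the zero block is replaced by any matrix $Z$ over $K(t)$.* Every specialization of $X$ at an element of $K$ has rank at most $\rho$. Since $K$ is infinite, $X$ has rank at most $\rho$ over $K(t)$. Invertible operations on the first $\rho+q$ rows and the first $\rho+\kappa$ columns, independent of $Z$, bring the matrix to the form

$$
\begin{pmatrix}X_0&0&U_1\\0&0&U_2\\ \Phi_1&\Phi_2&Z\end{pmatrix}.
$$

Here $X_0$, $U_2$, $\Phi_2$ are square of sizes $\rho$, $q$, $\kappa$. The determinant is $\pm\det X_0\det U_2\det\Phi_2$, which does not involve $Z$.

*Step 3: divisibility.* For every $j\ge0$, the element $y^j-(-t\ell)^j$ is a multiple of $y+t\ell$ in $R[t]$. So by subtracting $K[t]$-combinations of the first $\rho+\kappa$ columns, we may replace each $u_a$ by $(-t)^{j_a}\ell^{j_a}m_a$. By subtracting combinations of the first $\rho+q$ rows, we may likewise replace each $\varphi_b$ by $(-t)^{l_b}\psi_b\circ\ell^{l_b}$.

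These operations alter the corner block, but by Step 2 we may reset it to zero. We can then factor $t^{j_a}$ out of the $a$-th border column and $t^{l_b}$ out of the $b$-th border row. Thus $t^{\sum j_a+\sum l_b}$ divides $\Delta$. Step 1 now gives the inequality. ∎

Choose one $y$ that is general for both $Q$ and $Q'$. Proposition 3.1 and Lemma 2.2 give, in any characteristic,

$$
\rho_i\ge\frac{q_{i+1}}{s_{i+1}}\,r_i+\frac{\kappa_{c-i}}{s_{c-i}}\,r_{c-i-1}\qquad(0\le i\le c).\tag{4}
$$

(For $i=c$ both sides vanish.) In characteristic $0$ they give

$$
\rho_i\ge\Gamma_{i+1}(q_{i+1})+\Gamma_{c-i}(\kappa_{c-i})\qquad(0\le i<c).\tag{5}
$$

## 4. Constructions, and the proofs of Theorems 1 and 2

**Lemma 4.1.** *Let $(q_0,\dots,q_c)$ and $(\kappa_0,\dots,\kappa_c)$ satisfy the condition in (M1), and let $N\ge0$ be an integer. There is a level module with*

$$
h_j=\sum_{d\le j}q_d+\sum_{d\le c-j}\kappa_d+N\qquad(0\le j\le c)
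$$

*on which, for $0\le j<c$, a general linear form $M_j\to M_{j+1}$ has cokernel of dimension $q_{j+1}$ and kernel of dimension $\kappa_{c-j}$.*

*Proof.* For an $S$-module $L$ generated in degree $0$, let $\widetilde L$ be $L\otimes_KK[x_p]$ modulo its part of degree greater than $c$. Multiplication by $x_p$ is injective on $\widetilde L$ in degrees below $c$, so $\widetilde L$ is level.

Take $L$ and $L'$ with Hilbert functions $(q_d)$ and $(\kappa_d)$, and put

$$
M=\widetilde L\oplus(\widetilde{L'})^\vee\oplus\big(K[x_p]/(x_p^{c+1})\big)^N.
$$

From degree $j$ to degree $j+1$, the form $x_p$ is injective on the first summand, surjective on the second and bijective on the third. So it attains the general rank, and the dimensions are as stated. ∎

**Proof of Theorem 1.** Necessity is (5). For sufficiency, apply Lemma 4.1 with

$$
q_d=\partial_{i+1}^{\,i+1-d}(q)\quad(d\le i+1),\qquad\kappa_d=\partial_{c-i}^{\,c-i-d}(\kappa)\quad(d\le c-i).
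$$

Take all later entries to be zero, and take $N=\rho-\Gamma_{i+1}(q)-\Gamma_{c-i}(\kappa)$. ∎

**Proof of Theorem 2.** Let $M$ be level with $(h_{i-1},h_i)=(u,v)$. By (3) and (5), the integer $\rho_{i-1}$ satisfies (1). By (3) and (M1),

$$
h_{i+1}=v+q_{i+1}-\kappa_{c-i}\le v+(v-\rho_{i-1})^{\langle i\rangle}-\partial_{c-i+1}(u-\rho_{i-1}).
$$

If $\rho_{i-1}$ is lowered by one in the last expression, the middle term grows by at least $1$ and the subtracted term grows by at most $1$. Hence $h_{i+1}\le B_i(u,v)$.

Conversely, let $\rho$ be the least solution of (1). Use the construction in the proof of Theorem 1, with $i-1$ in place of $i$, $q=v-\rho$ and $\kappa=u-\rho$. This time let $q_{i+1}$ be any integer from $0$ to $q^{\langle i\rangle}$, as (M1) permits. We obtain level vectors with $(h_{i-1},h_i)=(u,v)$ in which $h_{i+1}$ takes every value in the range

$$
v-\partial_{c-i+1}(\kappa)\le h_{i+1}\le B_i(u,v).\tag{6}
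$$

In particular the bound is attained. ∎

The second construction is a variant of the compressed level modules of [B] and of the modules built from points in [S1].

**Lemma 4.2.** *For all integers $\sigma,\tau,N\ge0$, the vector $h_j=\min\{\sigma r_j,\ \tau r_{c-j},\ N\}$ is level.*

*Proof.* For $1\le\nu\le N$ choose $P_\nu\in K^p$, $u_\nu\in K^\sigma$, $v_\nu\in K^\tau$ and $z_\nu\in K$. Pair $R_j^\sigma$ with $R_{c-j}^\tau$ by

$$
\langle f,g\rangle=\sum_\nu z_\nu\,\big(u_\nu\cdot f(P_\nu)\big)\big(v_\nu\cdot g(P_\nu)\big).
$$

We have $\langle xf,g\rangle=\langle f,xg\rangle$ for $x\in R_1$. So the left kernels, together with everything of degree greater than $c$, form a submodule of $R^\sigma$. The same identity shows that the quotient $M$ has no socle below degree $c$. Thus $M$ is level, and $\dim M_j$ is the rank of the pairing. This rank is at most $h_j$.

Since $K$ is infinite, the functionals $f\mapsto u\cdot f(P)$ span $(R_j^\sigma)^*$. So for general parameters the first $h_j$ functionals $f\mapsto u_\nu\cdot f(P_\nu)$ are independent. The same holds for the functionals $g\mapsto v_\nu\cdot g(P_\nu)$. Taking $z_\nu=1$ for $\nu\le h_j$ and $z_\nu=0$ otherwise then gives rank $h_j$. By semicontinuity, general parameters give rank $h_j$ for all $j$ at once. ∎

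**Corollary 4.3.** *Let $\operatorname{char}K=0$ and $c=2$. Let $h_0,h_1,h_2\ge0$, and assume (by duality) that $h_0\le h_2$. Then $h$ is level if and only if (1) has a solution for $i=1$, $(u,v)=(h_0,h_1)$, and $h_2\le B_1(h_0,h_1)$.*

*Proof.* Necessity is Theorem 2. If $h_2\ge h_1$, sufficiency follows from (6). Suppose $h_2<h_1$. The pair $(h_0,h_1)$ occurs in a level vector, so $h_1\le ph_0$. Lemma 4.2 with $(\sigma,\tau,N)=(h_0,h_2,h_1)$ now gives $h$. ∎

## 5. Proof of Theorem 3

Suppose that, for some rational numbers $\alpha,\beta,N,E$,

$$
(h_{i-1},h_i,h_{i+1})=\alpha(r_{i-1},r_i,r_{i+1})+\beta(r_{c-i+1},r_{c-i},r_{c-i-1})+(N-E,\,N,\,N).\tag{7}
$$

Expanding the determinant gives

$$
D_i(h)=N\,(s_{i+1}s_{c-i+1}-s_is_{c-i})+E\,\delta_i.\tag{8}
$$

Since $p\ge3$, the coefficients of $N$ and $E$ are both positive.

**(a)** Let $h$ be level, and use the notation of Section 3. Put

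$$
\alpha=\frac{q_{i+1}}{s_{i+1}},\qquad\beta=\frac{\kappa_{c-i}}{s_{c-i}},\qquad N=\rho_i-\alpha r_i-\beta r_{c-i-1},
$$

$$
E=(q_i-\alpha s_i)+(\beta s_{c-i+1}-\kappa_{c-i+1}).
$$

Then (7) holds by (3); for its first entry use $h_{i-1}=h_i-q_i+\kappa_{c-i+1}$. By (4) we have $N\ge0$. By Lemma 2.1 both summands of $E$ are nonnegative. Hence $D_i(h)\ge0$.

Suppose $D_i(h)=0$. Then $N=0$, so $(a_i,b_i)=(\alpha,\beta)$. Both summands of $E$ vanish as well. By the equality case of Lemma 2.1, applied to $Q$ and to $Q'$, the numbers $\alpha$ and $\beta$ are integers. Thus $\iota(h)=1$.

**(b)** From (2) we have $b_{-1}=0$ and $a_c=0$. Put $\bar a_i=\lceil a_i\rceil$ and $\bar b_i=\lceil b_i\rceil$. For $0\le i\le c$ define integers

$$
\sigma_i=\bar a_{i-1}-\bar a_i,\qquad\tau_i=\bar b_i-\bar b_{i-1},\qquad N_i=h_i-\bar a_ir_i-\bar b_{i-1}r_{c-i}.
$$

Let $H^{(i)}$ be the vector whose $j$-th entry is $\sigma_ir_j$ for $j<i$, is $N_i$ for $j=i$, and is $\tau_ir_{c-j}$ for $j>i$. By telescoping,

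$$
\sum_{i=0}^cH^{(i)}_j=\bar a_jr_j+N_j+\bar b_{j-1}r_{c-j}=h_j.
$$

So it suffices to show that each $H^{(i)}$ is level.

Comparing the two expressions for $h_i$ given by (2), we may define

$$
w_i=(a_{i-1}-a_i)\,r_i=(b_i-b_{i-1})\,r_{c-i}.
$$

Then (7) holds with $(\alpha,\beta,N)=(a_i,b_i,0)$ and $E=w_i\delta_{i-1}/(r_ir_{c-i})$. By (8),

$$
D_i(h)=\frac{w_i\,\delta_{i-1}\delta_i}{r_ir_{c-i}}.
$$

If $D_i(h)=0$, then $(a_{i-1},b_{i-1})=(a_i,b_i)$. This pair is integral because $\iota(h)=1$. Hence $H^{(i)}=0$.

Now let $D_i(h)\ge C$. Since $r_{j+1}\le pr_j$ for $j\ge0$, both $\delta_{i-1}$ and $\delta_i$ are at most $p\,r_ir_{c-i}$. Therefore $w_i\ge3(c+1)r_c$. As $r_i=s_0+\dots+s_i\le(c+1)s_i$, we get

$$
\sigma_is_i\ge\Big(\frac{w_i}{r_i}-1\Big)s_i\ge2r_c,\qquad\text{and likewise}\qquad\tau_is_{c-i}\ge2r_c.
$$

On the other hand, the two numbers

$$
\begin{aligned}
\sigma_ir_i-N_i&=(\bar a_{i-1}-a_{i-1})r_i+(\bar b_{i-1}-b_{i-1})r_{c-i},\\
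\tau_ir_{c-i}-N_i&=(\bar a_i-a_i)r_i+(\bar b_i-b_i)r_{c-i}
\end{aligned}
$$

lie in $[0,2r_c]$. It follows that

$$
0\le\max\{\sigma_ir_{i-1},\ \tau_ir_{c-i-1}\}\le N_i\le\min\{\sigma_ir_i,\ \tau_ir_{c-i}\}.
$$

Hence $H^{(i)}_j=\min\{\sigma_ir_j,\tau_ir_{c-j},N_i\}$ for all $j$. This vector is level by Lemma 4.2.

**(c)** We have $\iota(mh)=1$ if and only if $\iota(h)\mid m$. Each $D_i(h)$ is a nonnegative integer, so $D_i(mh)$ is either $0$ or at least $m$. Apply (a) and (b) to $mh$. ∎

## 6. Gorenstein algebras

In this section $\operatorname{char}K=0$. An algebra of codimension $r$ is a quotient of $R$ for every $p\ge r$. We may therefore take $p$ so large that $\partial_d$ is the classical operator on all integers that occur. Note that $\Gamma_d(\lambda_d(k))=\Lambda_{d-1}(k)$.

### Proof of Theorem 4: the lower bound

Let $A$ be Gorenstein of socle degree $c$ with $h_1=r$. Since $A^\vee\cong A$, we have $\kappa_d=q_d$ for all $d$. Both $h$ and $\mu$ are symmetric, and $h_1=r=\mu_1$. So it suffices to show that $h_j\ge\mu_j$ implies $h_{j+1}\ge\mu_{j+1}$ whenever $1\le j\le c/2-1$. By (M1),

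$$
q_{j+1}\ge\partial_{c-j}^{\,c-2j-1}(q_{c-j}).\tag{9}
$$

*Case 1: $q_{c-j}\ge\lambda_{c-j}(k+1)$.* By (9), also $q_{j+1}\ge\lambda_{j+1}(k+1)$. Then (3) and (5) give

$$
\begin{aligned}
h_{j+1}&\ge q_{j+1}+\Gamma_{j+1}(q_{j+1})+\Gamma_{c-j}(q_{c-j})\\
&\ge\Lambda_{j+1}(k+1)+\Lambda_{c-j-1}(k+1)=T_{j+1}(k+1)\ge\mu_{j+1}.
\end{aligned}
$$

*Case 2: $q_{c-j}<\lambda_{c-j}(k+1)$.* Since $\lambda_{c-j}(k+1)\le\lambda_{c-j}(k)+1$, we have $q_{c-j}\le\lambda_{c-j}(k')$ for both $k'=k$ and $k'=k+1$. The function $a-\partial_{c-j}^{\,c-2j-1}(a)$ is nondecreasing. So (3) and (9) give, for both values of $k'$,

$$
h_j-h_{j+1}=q_{c-j}-q_{j+1}\le\lambda_{c-j}(k')-\lambda_{j+1}(k')=T_j(k')-T_{j+1}(k').
$$

That is, $h_{j+1}-T_{j+1}(k')\ge h_j-T_j(k')$. The hypothesis $h_j\ge\mu_j$ says that $h_j-T_j(k)\ge r-T_1(k)$ or $h_j-T_j(k+1)\ge0$. Whichever holds passes from $j$ to $j+1$. Hence $h_{j+1}\ge\mu_{j+1}$.

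### Proof of Theorem 4: existence

We use two standard constructions, both also used in [MNZ].

**(G1)** Let $(\lambda_0,\dots,\lambda_{c-1})$ satisfy the condition in (M1), with $\lambda_0=1$ and partial sums $\Lambda_j$. Then there is a Gorenstein algebra of socle degree $c$ with $h_j=\Lambda_j+\Lambda_{c-j}$ for $0<j<c$. Indeed, the construction $\widetilde L$ in Lemma 4.1 gives a level algebra of socle degree $c-1$ with $h$-vector $(\Lambda_j)$. Its trivial extension by its dual has the stated $h$-vector [St, Example 4.3].

**(G2)** Adding $1$ to each of $h_1,\dots,h_{c-1}$ in a Gorenstein $h$-vector gives a Gorenstein $h$-vector. Indeed, add the $c$-th power of a new variable to the Macaulay dual generator.

If $k=0$, then $r<c+2=T_j(1)$, so $\mu_j=r$ for all $j$. This vector is obtained from $K[x]/(x^{c+1})$ by (G2).

Now let $k\ge1$ and put $N=r-T_1(k)$. The difference $\lambda_j(k+1)-\lambda_j(k)$ is $0$ or $1$. It equals $1$ for $j=c-1$, and if it vanishes in one degree it vanishes in all lower degrees. So there is a $d$ such that it equals $1$ exactly when $j\ge d$. With $u_j=\max\{0,\,j-d+1\}$ we get

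$$
\mu_j=T_j(k)+\min\{N,\ u_j+u_{c-j}\}.
$$

Moreover $u_j+u_{c-j}\ge c-2d+2$, with equality if both summands are positive.

If $N\le c-2d+2$, then $\mu_j=T_j(k)+N$. Apply (G1) to $(\lambda_j(k))$, and then apply (G2) $N$ times.

If $N>c-2d+2$, put $\lambda_j=\lambda_j(k+1)$ for $j<d+N$ and $\lambda_j=\lambda_j(k)$ for $j\ge d+N$. This sequence starts with $1$. It satisfies the condition in (M1), because $\partial_j(\lambda_j(k))=\lambda_{j-1}(k)\le\lambda_{j-1}(k+1)$. Its partial sums are $\Lambda_j(k)+\min\{N,u_j\}$. So (G1) gives a Gorenstein algebra with

$$
h_j=T_j(k)+\min\{N,u_j\}+\min\{N,u_{c-j}\}.
$$

If $u_j=0$ or $u_{c-j}=0$, this equals $\mu_j$. Otherwise $u_j+u_{c-j}=c-2d+2<N$, and it again equals $\mu_j$. ∎

### Consequences

**Corollary 6.1.** *With $k$ as in Theorem 4, the least possible $h_2$ is $r-k+\lambda_2(k)$. The vector $(1,r,a,r,1)$ for $c=4$, or $(1,r,a,a,r,1)$ for $c=5$, is Gorenstein if and only if*

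$$
r-k+\lambda_2(k)\le a\le\binom{r+1}2.
$$

*Proof.* For $k=0$ we saw that $\mu_2=r$. For $k\ge1$ we have $N\le u_1+u_{c-1}-1\le u_2+u_{c-2}$. Hence $\mu_2=T_2(k)+N=r-k+\lambda_2(k)$.

For $c=4,5$, Zanello proved that the possible values of $h_2$ fill the interval from the least one to $\binom{r+1}2$ [Z]; see also [BGIZ, Section 3]. ∎

For $c=4$ and $k\ge1$ we have $T_1(k)=k+\partial_3(k)+2\partial_3^{\,2}(k)+2$. The first values are:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $T_1(k)$ | 6 | 10 | 12 | 13 | 17 | 19 | 20 | 22 | 23 | 24 | 28 |
| $r-\mu_2$ | 0 | 0 | 0 | 1 | 1 | 1 | 2 | 2 | 3 | 4 | 4 |

The table recovers the known thresholds $13$ [MZ] and $20$ [AMS]. Theorem 4 also gives the following.

- For $c=4$ and $r=21,22,23,62$, the least values of $h_2$ are $19,20,20,42$. These cases are left open in [BGIZ].
- For $c=8$ and $r=125$ we have $k=36$, and the minimum is $(1,125,95,77,71,77,95,125,1)$. So the lower bound $h_4\ge70$, whose sharpness is left open in the introduction of [MNZ], is not attained.
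- For $m\ge2$, $k=\binom{m+c-3}{c-1}$ and $r=T_1(k)$, we get $\mu_j=\binom{m+j-1}{j}+\binom{m+c-j-1}{c-j}$. This is the $h$-vector of the full Perazzo algebra of type $m$. It is therefore the coordinatewise minimum, which is stronger than the minimality conjectured in [BGIZ].
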